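\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}

\title{A Short Proof of Acceleration for\\ Distributed Transshipment and Parallel Maximum Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grunau, Kyng and Zuzic showed that $(1+\eps)$-approximate transshipment can be solved deterministically in $\tO(1/\eps)$ depth and $\tO(m/\eps)$ work, with corresponding distributed bounds. Their proof takes the $1/\eps$ rate from a solver for box-simplex games based on area convexity.

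We prove the full theorem without such a solver. The rate comes from one explicit convex function and a two-line iteration with step size $1/6$, analyzed with Taylor's theorem and Cauchy--Schwarz. There are no proximal subproblems and no search for the optimal value. A single run yields both the flow and the dual potentials. We also give a short and complete analysis of a sparse cost approximator, starting from the same neighborhood covers as the original proof. The same iteration recovers the companion theorem on parallel maximum flow.
\end{abstract}

\section{Introduction}

Transshipment and maximum flow both ask for a flow that meets given demands in an undirected graph. The first minimizes the total distance traveled, and the second minimizes the largest congestion. We study parallel and distributed $(1+\eps)$-approximations for graphs with $n$ nodes and $m$ edges, and write $\tO$ to suppress factors polylogarithmic in $n$.

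For constant $\eps$, near-linear work and polylogarithmic depth suffice for both problems. The algorithm of \cite{RGH} for transshipment scales as $\eps^{-2}$, and that of \cite{AKL} for maximum flow scales as $\eps^{-3}$. Grunau, Kyng and Zuzic \cite{GKZ} lowered both to $\eps^{-1}$. Call a feasible primal solution and a feasible dual solution a \emph{$(1+\eps)$-approximate pair} if their values are within a factor $1+\eps$.

\begin{theorem}[\cite{GKZ}]\label{thm:mf}
A $(1+\eps)$-approximate pair for undirected maximum flow can be found with high probability by a PRAM algorithm of depth $\tO(\eps^{-1})$ and work $\tO(\eps^{-1}m)$.
\end{theorem}

Their main theorem concerns transshipment.

\begin{theorem}[\cite{GKZ}]\label{thm:main}
A $(1+\eps)$-approximate pair for transshipment on a graph $G$ of hop diameter $D_G$ can be found
\begin{itemize}
\item deterministically in PRAM, with depth $\tO(\eps^{-1})$ and work $\tO(\eps^{-1}m)$;
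\item deterministically in CONGEST, in $\tO(\eps^{-1}(D_G+\sqrt n))$ rounds, and in $\tO(\eps^{-1}D_G)$ rounds when $G$ excludes a fixed minor;
\item with high probability in HYBRID, in $\tO(\eps^{-1})$ rounds.
\end{itemize}
\end{theorem}

We give new proofs of both theorems. The proof of Theorem~\ref{thm:main} in \cite{GKZ} has three parts, and we simplify each.
\begin{enumerate}
\item \emph{The optimizer.} The original proof invokes the box-simplex solver of Jambulapati and Tian \cite{JT}. The proximal steps of its area-convex regularizer have no closed form. They are approximated by alternating minimization, and an auxiliary sequence of iterates pays for the error. Our steps are explicit formulas, so this layer disappears. Section~\ref{sec:opt} contains the whole analysis.
\item \emph{The reduction.} The original proof binary searches for the optimal value, solves a further game for the dual, and calls another flow solver to make the primal feasible. We run the optimizer once and route the leftover demand along trees.
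\item \emph{The cost approximator.} The original proof argues its quality by adapting the oblivious routing analysis of \cite[Section~4]{RGH}, and uses a containment property between clusters of consecutive scales. We use a variant that needs no containment, and analyze it in two short lemmas.
\end{enumerate}
For Theorem~\ref{thm:main} we import only the neighborhood covers of \cite{RGH} (Theorem~\ref{thm:covers}) and standard facts about the Minor-Aggregation model (Fact~\ref{fact:ma}). The original proof rests on these too, and neither involves $\eps$. We do not simplify the construction of the covers.

\medskip\noindent\textbf{Transshipment.}
Let $G=(V,E,w)$ be a weighted graph with an arbitrary orientation of its edges. Let $W$ be the diagonal matrix of weights, and let $B\in\R^{V\times E}$ have the column $1_u-1_v$ for the edge $(u,v)$. A \emph{demand} is a vector $d\in\R^V$ whose entries sum to zero, and a flow $f\in\R^E$ \emph{routes} $d$ if $Bf=d$. The primal and dual problems are
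\[
\min\{\norm{Wf}_1 : Bf=d\},\qquad \max\{\inner{d,\phi} : \norm{W^{-1}B^T\phi}_\infty\le 1\}.
\]

\noindent\textbf{Maximum flow.}
Now $w(e)$ is the reciprocal of the capacity of $e$, and the two norms trade places:
\[
\min\{\norm{Wf}_\infty : Bf=d\},\qquad \max\{\inner{d,\phi} : \norm{W^{-1}B^T\phi}_1\le 1\}.
\]
For either problem, $\OPT(d)$ is the optimal value.

\medskip\noindent\textbf{Related work.}
Penalizing unrouted demand through a cost approximator is Sherman's approach to both problems \cite{She13,She17a}. For transshipment it was parallelized in \cite{ASZ,Li}, carried to the Minor-Aggregation model in \cite{ZGY}, and derandomized in \cite{RGH}. Fox \cite{Fox} gave a simple deterministic sequential version. The product weights in our approximator and the routing between cluster centers come from \cite{RGH}. Recording the routed amounts in a column-sparse matrix is the idea of \cite{GKZ}. Our change is to index the rows by connected components of cluster intersections.

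Sherman \cite{She17b} obtained the $\eps^{-1}$ rate by introducing area convexity. The method was developed in \cite{JST,CST,JT} and applied to transshipment in \cite{AJJ}. We keep his central idea, which is to weight the box variables by the entrywise absolute value $|A|$ applied to the other player's vector. Our iteration is Nesterov's dual extrapolation \cite{Nes}, a form of the extragradient method \cite{Kor}, written in terms of the conjugate of the regularizer. Analyzing such methods for box-simplex games by local Lipschitz bounds follows Cohen, Sidford and Tian \cite{CST}, whose proximal steps are still implicit. The ingredient we believe to be new is the explicit function \eqref{eq:phi}.

\section{Technical Overview}

The optimizer sees the graph through the following object.

\begin{definition}[Linear Cost Approximator]
Let $p=1$ for transshipment and $p=\infty$ for maximum flow. A matrix $R$ is an \emph{$\alpha$-approximator} if $\OPT(d)\le\norm{Rd}_p\le\alpha\,\OPT(d)$ for every demand $d$. It is \emph{column sparse} if each column has $\tO(1)$ nonzero entries.
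\end{definition}

Given an approximator, both problems become instances of the primal-dual pair
\[
\min_{x\ge 0}\ \inner{c,x}+\norm{b-Ax}_1,
\qquad
\max\{\inner{b,y} : A^Ty\le c,\ \norm{y}_\infty\le 1\}.
\]
Collect the dual and primal violations in the affine map
\begin{equation}\label{eq:F}
F(x,y):=(A^Ty-c,\ b-Ax),\qquad\text{so that}\quad \inner{(x,y),F(x,y)}=\inner{b,y}-\inner{c,x}.
\end{equation}
We maintain the accumulated violation $z$ and always play $(x,y)=\nabla\Phi(z)$ for a convex function $\Phi$. In continuous time $\dot z=F(x,y)$, so by \eqref{eq:F} the value $\Phi(z)$ changes at the rate $\inner{b,y}-\inner{c,x}$. If $\Phi$ is large whenever the violation is large, the time averages are therefore nearly feasible and nearly optimal. The task is to find a $\Phi$ for which this argument survives discretization with a \emph{constant} step size.

\medskip\noindent\textbf{Notation and assumptions.}
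Products, quotients and functions of vectors act entrywise, as does $|A|$. The graph is simple and connected, its weights lie in $\{1,\dots,n^{O(1)}\}$, and the input demand is a nonzero vector of $\tO(1)$-bit integers. We assume that $n$ exceeds a suitable constant and that $n^{-O(1)}\le\eps\le1$. Otherwise the claimed bounds allow one processor to collect the input and solve it exactly. We work in exact arithmetic and treat rounding in Section~\ref{sec:impl}.

\subsection{Acceleration from an Explicit Function}\label{sec:opt}

\begin{theorem}\label{thm:opt}
Let every column of $A\in\R^{k\times N}$ have $\ell_1$ norm at most $L$, where $L>0$. Let $b\in\R^k$ be nonzero, $c\in[0,L]^N$ and $\delta\in(0,1]$. In $O(\delta^{-1}\log((N+k)/\delta))$ iterations one can compute $x\in\R^N_{\ge0}$ and $y\in[-1,1]^k$ with
\begin{equation}\label{eq:out}
A^Ty\le c+\delta L\cdot\mathbf 1
\qquad\text{and}\qquad
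\inner{c,x}+\norm{b-Ax}_1\le\inner{b,y}+\delta\norm{b}_1 .
\end{equation}
Once $\norm b_1$ is known, an iteration consists of $O(1)$ entrywise operations and two products with each of $A$, $A^T$, $|A|$ and $|A|^T$.
\end{theorem}

Dividing $A,b,c$ by $L$, we may assume $L=1$. Scaling $b$ and $x$ by the same positive factor preserves \eqref{eq:out}, so we may also assume $\norm b_1=M:=2N+k$. For $z=(s,q)\in\R^N\times\R^k$ define
\begin{equation}\label{eq:phi}
\mu:=e^{s},\qquad \nu:=\mathbf 1+|A|\mu,\qquad r:=\sqrt{q^2+\nu^2},\qquad
\Phi(z):=\sum_j\mu_j+\sum_i r_i .
\end{equation}
The gradient $\nabla\Phi(z)=(x,y)$ is given by
\begin{equation}\label{eq:grad}
x=\mu\cdot\bigl(\mathbf 1+|A|^T(\nu/r)\bigr),\quad y=q/r,
\qquad\text{so}\quad \mu\le x\le2\mu,\quad \norm y_\infty\le1 .
\end{equation}

\medskip\noindent\textbf{The algorithm.}
Choose a positive integer $H=O(\delta^{-1}\log(M/\delta))$ with $\ln(M(1+H))\le\delta H$. Start at $z=0$ and replace $z$ by $z^+$ a total of $6H$ times, where
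\[
\boxed{\ \hat z:=z+\tfrac16F(\nabla\Phi(z)),\qquad z^+:=z+\tfrac16F(\nabla\Phi(\hat z)).\ }
\]
Output the average of the $6H$ vectors $\nabla\Phi(\hat z)$.

\medskip
For the analysis, let $\norm{(\sigma,\kappa)}_z^2:=\sum_j\mu_j\sigma_j^2+\sum_i\kappa_i^2/\nu_i$, with $\mu$ and $\nu$ evaluated at $z$.

\begin{lemma}\label{lem:hess}
For all $z$ and $h$, we have $0\le h^T\nabla^2\Phi(z)h\le3\norm h_z^2$.
\end{lemma}
\begin{proof}
Let primes denote derivatives in the direction $h=(\sigma,\kappa)$. Then $\mu_j''=\mu_j\sigma_j^2$, $\nu_i'=\sum_j|A_{ij}|\mu_j\sigma_j$ and $\nu_i''=\sum_j|A_{ij}|\mu_j\sigma_j^2$. Cauchy--Schwarz gives $(\nu_i')^2\le\nu_i\nu_i''$. Since $r_i\ge\nu_i$,
\[
0\le r_i''=\frac{(q_i\nu_i'-\nu_i\kappa_i)^2}{r_i^3}+\frac{\nu_i\nu_i''}{r_i}
\le\frac{\kappa_i^2+(\nu_i')^2}{r_i}+\nu_i''
\le\frac{\kappa_i^2}{\nu_i}+2\nu_i''.
\]
Sum over $i$, add $\sum_j\mu_j''$, and use $\sum_i\nu_i''\le\sum_j\mu_j\sigma_j^2$, which holds because $L=1$.
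\end{proof}

\begin{lemma}\label{lem:step}
For every $z$, we have $\Phi(z^+)\le\Phi(z)+\frac16\bigl(\inner{b,\hat y}-\inner{c,\hat x}\bigr)$, where $(\hat x,\hat y):=\nabla\Phi(\hat z)$.
\end{lemma}
\begin{proof}
Throughout, $\mu$ and $\nu$ are evaluated at $z$. Let $Z$ be the convex set of points whose $s$-part differs from that of $z$ by at most $1/2$ in each coordinate. Moving from $z$ to a point of $Z$ changes each entry of $\mu$ and $\nu$ by a factor of at most $e^{1/2}<2$. So Lemma~\ref{lem:hess} and Taylor's theorem give
\begin{equation}\label{eq:taylor}
\Phi(z_2)\le\Phi(z_1)+\inner{\nabla\Phi(z_1),z_2-z_1}+3\norm{z_2-z_1}_z^2\qquad(z_1,z_2\in Z).
\end{equation}
Both $\hat z$ and $z^+$ lie in $Z$, because $\norm{A^Ty-c}_\infty\le2$ whenever $\norm y_\infty\le1$.

Write $g:=\nabla\Phi(z)$, $\hat g:=\nabla\Phi(\hat z)$, $(\xi,\zeta):=\hat g-g$ and $Q:=\sum_j\xi_j^2/\mu_j+\sum_i\nu_i\zeta_i^2$. By Cauchy--Schwarz,
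\[
(A^T\zeta)_j^2\le\sum_i|A_{ij}|\zeta_i^2,
\qquad
(A\xi)_i^2\le\nu_i\sum_j|A_{ij}|\xi_j^2/\mu_j .
\]
Sum these with weights $\mu_j$ and $1/\nu_i$ respectively. As $z^+-\hat z=\frac16(A^T\zeta,-A\xi)$, we obtain $\norm{z^+-\hat z}_z^2\le Q/36$.

As in the usual proof of co-coercivity of gradients, we compare with an auxiliary point. Let $h:=\frac16(\xi/\mu,\ \nu\zeta)$. Then $\norm h_z^2=Q/36$ and $\inner{\hat g-g,h}=Q/6$. By \eqref{eq:grad}, the $x$-part of $g$ lies between $\mu$ and $2\mu$, and $0\le\hat x\le4\mu$. Hence $|\xi|\le3\mu$ and $z+h\in Z$. Applying \eqref{eq:taylor}, convexity, and \eqref{eq:taylor} again,
\begin{align*}
\Phi(z^+)&\le\Phi(\hat z)+\inner{\hat g,z^+-\hat z}+Q/12,\\
\Phi(\hat z)&\le\Phi(z+h)+\inner{\hat g,\hat z-z-h},\\
\Phi(z+h)&\le\Phi(z)+\inner{g,h}+Q/12 .
\end{align*}
In the sum, the terms containing $h$ cancel those containing $Q$. This leaves $\Phi(z^+)-\Phi(z)\le\inner{\hat g,z^+-z}=\frac16\inner{\hat g,F(\hat g)}$, and \eqref{eq:F} finishes the proof.
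\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $(x,y)$ be the output. By \eqref{eq:grad}, $x\ge0$ and $\norm y_\infty\le1$. Since $F$ is affine, the final state is $H\cdot F(x,y)$. Sum Lemma~\ref{lem:step} over all iterations, and use $\Phi(0)\le M$ and $r\ge|q|$:
\[
\sum_je^{H(A^Ty-c)_j}+H\norm{b-Ax}_1\ \le\ \Phi\bigl(H\cdot F(x,y)\bigr)\ \le\ M+H\bigl(\inner{b,y}-\inner{c,x}\bigr).
\]
The right side is at most $M(1+H)\le e^{\delta H}$, which proves the first part of \eqref{eq:out}. For the second, drop the exponentials, divide by $H$, and use $M=\norm b_1$ and $\delta H\ge\ln M\ge1$.
\end{proof}

\subsection{Solving Maximum Flow}

This subsection is not needed for the main theorem. We use the same two results of \cite{AKL} as \cite{GKZ} does.

\begin{fact}[\cite{AKL}]\label{fact:akl}
With high probability, in $\tO(1)$ depth and $\tO(m)$ work, one can compute (a) a column-sparse $\alpha$-approximator $R$ for maximum flow with $\alpha=\tO(1)$, and (b) for any given demand $d$, a flow that routes $d$ with congestion at most $2\,\OPT(d)$.
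\end{fact}

The rows in (a) are scaled indicators of the clusters in a hierarchy of depth $O(\log n)$, which is why the columns are sparse. To avoid a binary search, we make the routed fraction of $d$ one more box variable.

\begin{proof}[Proof of Theorem~\ref{thm:mf}]
Scale $d$ so that $\norm{Rd}_\infty=2\alpha$. Then $2\le\OPT(d)\le2\alpha$. Let $K:=[\,RBW^{-1}\ \ {-Rd}\,]$. Since $\norm{RBf}_\infty\le\alpha\norm{Wf}_\infty$ for all $f$, each row of $K$ has $\ell_1$ norm at most $L:=3\alpha$. Put $\gamma:=\eps/(6\alpha)$ and apply Theorem~\ref{thm:opt} with
\[
A:=[\,K^T\ \ {-K^T}\,],\qquad b:=(0,\dots,0,1),\qquad c:=0,\qquad\delta:=\gamma/L.
\]
The matrix $A$ has $\tO(m)$ nonzero entries and can be written down, so the depth and work are as claimed.

Write the output as $y=(Wf,\lambda)$ and $x=(x^+,x^-)$. Let $\phi:=R^T(x^--x^+)$, $P:=\norm{W^{-1}B^T\phi}_1$ and $\theta:=\lambda+\gamma$. Then $\norm{Wf}_\infty\le1$, and \eqref{eq:out} implies
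\[
\norm{R(\lambda d-Bf)}_\infty\le\gamma,\qquad P+|1-\inner{d,\phi}|\le\theta .
\]
Route $\lambda d-Bf$ by Fact~\ref{fact:akl}(b) and add the result to $f$. This gives a flow $\bar f$ that routes $\lambda d$ with congestion at most $1+2\gamma$. As $\OPT(d)\ge2$, it follows that $0\le\theta\le\frac12+2\gamma<1$. The second inequality now gives $\inner{d,\phi}>0$ and
\[
P\le\theta-\theta\bigl(1-\inner{d,\phi}\bigr)=\theta\inner{d,\phi}.
\]
Weak duality says $\inner{d,\phi}\le\OPT(d)P$. Hence $P>0$ and $\theta\ge1/(2\alpha)$, so $\lambda\ge(1-\eps/3)\theta$. Thus $\phi/P$ is dual feasible with value at least $1/\theta$, and $\bar f/\lambda$ routes $d$ with congestion at most $\frac{1+\eps/3}{(1-\eps/3)\theta}\le\frac{1+\eps}{\theta}$.
\end{proof}

\subsection{Solving Transshipment}

A \emph{router} for $R$ is a procedure that takes any demand $d$ and returns a flow routing it at cost at most $\norm{Rd}_1$.

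\begin{proposition}\label{prop:ts}
Let $R$ be an $\alpha$-approximator for transshipment. Apply Theorem~\ref{thm:opt} with
\[
A:=[\,RBW^{-1}\ \ {-RBW^{-1}}\,],\qquad b:=Rd,\qquad c:=\mathbf 1,\qquad L:=\alpha,\qquad\delta:=\eps/(3\alpha),
\]
and let $x=(x^+,x^-)$ and $y$ be the output. Let $f:=W^{-1}(x^+-x^-)$, and let $f'$ be a router's flow for $d-Bf$. Then $f+f'$ and $\phi:=R^Ty/(1+\eps/3)$ form a $(1+\eps)$-approximate pair.
\end{proposition}
\begin{proof}
The theorem applies because $\norm{R(1_u-1_v)}_1\le\alpha\,w(e)$ for each edge $e=(u,v)$. The flow $f+f'$ routes $d$, and the first part of \eqref{eq:out} says that $\phi$ is dual feasible. By the second part,
\[
\norm{W(f+f')}_1\le\inner{\mathbf 1,x}+\norm{R(d-Bf)}_1\le(1+\eps/3)\inner{d,\phi}+(\eps/3)\OPT(d).
\]
Finally use $\OPT(d)\le\norm{W(f+f')}_1$ and $\frac{1+\eps/3}{1-\eps/3}\le1+\eps$.
\end{proof}

\section{Deterministic Distributed Transshipment}

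To prove Theorem~\ref{thm:main}, it remains to supply an $\tO(1)$-approximator and a router, and to run Proposition~\ref{prop:ts} in each model.

\medskip\noindent\textbf{Roadmap.}
Section~\ref{sec:ma} recalls a model that covers all three settings. Section~\ref{sec:R} builds the approximator and its router. Section~\ref{sec:impl} implements them and concludes.

\subsection{Preliminary: Minor-Aggregation Model}\label{sec:ma}

\begin{definition}[Minor-Aggregation \cite{ZGY,GZ}]
Every node and every edge is a processor, nodes have unique identifiers, and messages have $\tO(1)$ bits. A round has three steps. First, each edge decides whether it is contracted, which partitions $V$ into connected \emph{supernodes}. Second, each node submits a value and learns an aggregate, such as the sum or minimum, of the values in its supernode. Third, each edge between two supernodes learns both aggregates and submits a value to each side, and each node learns an aggregate of the values submitted to its supernode.
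\end{definition}

With nothing contracted, a round lets edges read from their endpoints and lets nodes sum over their edges. With everything contracted, it computes a global sum.

\begin{fact}\label{fact:ma}
(a) One round can be simulated deterministically in PRAM with $\tO(1)$ depth and $\tO(m)$ work, and deterministically in CONGEST in $\tO(D_G+\sqrt n)$ rounds, or $\tO(D_G)$ rounds when $G$ excludes a fixed minor \cite[Theorems B.3 and B.9]{RGH}. It can be simulated in $\tO(1)$ HYBRID rounds with high probability \cite[Lemma 7]{Sch}.

(b) Given a rooted forest in $G$ with a number at each node, all subtree sums can be computed deterministically in $\tO(1)$ rounds \cite[Lemma 16]{GZ}.
\end{fact}

\subsection{Column-Sparse Cost Approximator}\label{sec:R}

\subsubsection{Distance Structures}

Let $\tau:=\log^7n$, $\beta:=8\tau$ and $D_i:=\beta^i$. Let $\ell=O(\log n)$ be the largest index with $D_\ell\le n^2\max_ew(e)$. A \emph{clustering} is a family of disjoint node sets, called clusters.

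\begin{theorem}[\cite{RGH}]\label{thm:covers}
Within the resource bounds of Theorem~\ref{thm:main} for $\eps=1$, one can compute for each $1\le i\le\ell$ a collection of $J=O(\log n)$ clusterings with the following properties.
\begin{enumerate}
\item Each cluster $C$ has a spanning tree $T_C$ in which all nodes are within distance $D_i$ of the root $o_C$.
\item Each cluster $C$ has a function $\pi_C:V\to\R_{\ge0}$ that vanishes outside $C$ and satisfies $|\pi_C(u)-\pi_C(v)|\le w(e)$ on every edge $e=(u,v)$.
\item For each node $v$, some cluster $C$ contains the ball of radius $D_i/\tau$ around $v$ and has $\pi_C(v)\ge D_i/(2\tau)$.
\end{enumerate}
Each node knows its clusters, its parents in their trees, and its values of $\pi_C$.
\end{theorem}

These are the distance structures of \cite[Definitions 3.5 and 3.6]{RGH}. Lemmas 3.14 and 3.15 of that paper compute them with $\tO(1)$ Minor-Aggregation rounds and Eulerian orientations. The orientations are provided by \cite{AV} in PRAM, by \cite[Theorem 6.1]{RGH} in CONGEST, and by \cite[Lemma 10]{Sch} in HYBRID.

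\subsubsection{The Approximator and Its Router}

For $0<i<\ell$, let $\cS_i$ be the set of clusters of scale $i$, where clusters of different clusterings count as distinct. For $C\in\cS_i$, let $p_C:=\pi_C/\sum_{C'\in\cS_i}\pi_{C'}$. At the bottom, let $\cS_0$ consist of the singletons, with $p_{\{v\}}:=1_v$. At the top, $D_\ell/\tau$ exceeds the weighted diameter of $G$, so some cluster equals $V$. Let $\cS_\ell$ consist of this cluster alone, with $p_V:=\mathbf 1$. At every scale, $\sum_{C\in\cS_i}p_C=\mathbf 1$.

\begin{lemma}\label{lem:unity}
Let $\Lambda:=8J\tau$. For each scale $i$ and edge $e=(u,v)$, we have $\sum_{C\in\cS_i}|p_C(u)-p_C(v)|\le\Lambda\,w(e)/D_i$.
\end{lemma}
\begin{proof}
The sum equals $2$ for $i=0$ and $0$ for $i=\ell$. Otherwise let $\pi(v):=(\pi_C(v))_{C\in\cS_i}$. At most $2J$ clusters contain $u$ or $v$, so $\norm{\pi(u)-\pi(v)}_1\le2Jw(e)$. By the triangle inequality and property 3,
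\[
\Bigl\lVert\frac{\pi(u)}{\norm{\pi(u)}_1}-\frac{\pi(v)}{\norm{\pi(v)}_1}\Bigr\rVert_1
\le\frac{2\norm{\pi(u)-\pi(v)}_1}{\norm{\pi(u)}_1}\le\frac{4Jw(e)}{D_i/(2\tau)} .\qedhere
\]
\end{proof}

For $0\le i<\ell$, $C\in\cS_i$ and $C'\in\cS_{i+1}$, a \emph{cell} of the pair $(C,C')$ is a connected component $S$ of $G[C\cap C']$. Cells of different pairs count as distinct. The matrix $R$ has one row per cell:
\[
R_{S,v}:=\begin{cases}2D_{i+1}\,p_C(v)\,p_{C'}(v)&\text{if }v\in S,\\0&\text{otherwise.}\end{cases}
\]
A node lies in at most $\ell J^2$ cells, so $R$ is column sparse.

The router fixes a node $t_S$ in each cell. Given a demand $d$, it sends the signed amount
\[
a_S:=\sum_{v\in S}p_C(v)\,p_{C'}(v)\,d(v)
\]
from $o_C$ to $t_S$ along $T_C$, and then from $t_S$ to $o_{C'}$ along $T_{C'}$.

\begin{lemma}\label{lem:R}
This procedure is a router for $R$, and $R$ is an $\alpha$-approximator with $\alpha=4\ell\beta\Lambda=\tO(1)$.
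\end{lemma}
\begin{proof}
The flow for the cell $S$ costs at most $(D_i+D_{i+1})|a_S|\le|(Rd)_S|$. Let $d_i:=\sum_{C\in\cS_i}\inner{p_C,d}\,1_{o_C}$. The product $p_Cp_{C'}$ vanishes outside $C\cap C'$, and the functions of each scale sum to $\mathbf 1$. So the cells between scales $i$ and $i+1$ together route
\[
\sum_{C\in\cS_i,\ C'\in\cS_{i+1}}\inner{p_Cp_{C'},d}\,(1_{o_C}-1_{o_{C'}})=d_i-d_{i+1}.
\]
Since $d_0=d$ and $d_\ell=0$, the total flow routes $d$. This proves the first claim, and hence $\OPT(d)\le\norm{Rd}_1$.

For the upper bound, fix an edge $e=(u,v)$. At most one cell of a pair $(C,C')$ meets $\{u,v\}$. The rows of this pair therefore contribute to $\norm{R(1_u-1_v)}_1$ exactly $2D_{i+1}$ times
\[
|p_C(u)p_{C'}(u)-p_C(v)p_{C'}(v)|\le|p_C(u)-p_C(v)|\,p_{C'}(u)+p_C(v)\,|p_{C'}(u)-p_{C'}(v)| .
\]
By Lemma~\ref{lem:unity}, the right side sums over $\cS_i\times\cS_{i+1}$ to at most $2\Lambda w(e)/D_i$. Summing over $i$ gives $\norm{R(1_u-1_v)}_1\le\alpha\,w(e)$. Thus $\norm{RBf}_1\le\alpha\norm{Wf}_1$ for every flow $f$, and we take $f$ optimal for $d$.
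\end{proof}

\subsection{Distributed Implementation}\label{sec:impl}

An entry indexed by a node or an edge is stored at that node or edge. An entry indexed by a cell is stored at every node of the cell.

\begin{claim}\label{claim:impl}
Let $A$ be as in Proposition~\ref{prop:ts}. Given the distance structures, each of the following takes $\tO(1)$ Minor-Aggregation rounds: a product with $B$, $R$, $R^T$, $A$, $A^T$, $|A|$ or $|A|^T$; computing $\norm{Rd}_1$; and a call to the router.
\end{claim}
\begin{proof}
The \emph{type} of a cell is the pair of clusterings containing $C$ and $C'$. There are at most $\ell J^2$ types, and we process them in turn. Contract every edge whose endpoints share a cluster in both clusterings. Each cell of this type becomes a supernode, so one round aggregates over all of them. In this way each cell finds its node $t_S$ of least identifier, which also serves as its name.

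A node computes its column of $R$ locally. An edge computes its two columns of $A$ by reading the columns of $R$ at its endpoints. These columns are supported on the $\tO(1)$ cells containing an endpoint. So a product with $R^T$ is local, and products with $A^T$ and $|A|^T$ only require edges to read from their endpoints.

A product with $B$ is a sum at each node, and a product with $R$ is a sum in each cell. For $A$ and $|A|$, each edge hands its term for the row $S$ to one endpoint in $S$. The nodes add up what they receive, and then each cell sums over its nodes. The norm $\norm{Rd}_1$, like the number of cells, is a global sum to which $t_S$ contributes on behalf of $S$.

For the router, each $a_S$ is a sum over a cell. In each clustering, every node totals the signed amounts that it must send to its root. The flow from a node to its parent is the subtree sum of these totals, which Fact~\ref{fact:ma}(b) computes.
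\end{proof}

\noindent\textbf{Precision.}
Numbers of $\tO(1)$ bits suffice. First round each probability vector $(p_C(v))_{C\in\cS_i}$ to a dyadic probability vector, with $\ell_1$ error at most $1/D_\ell$ and without enlarging its support. This adds at most $2$ to $\Lambda$ and makes the router exact on dyadic demands.

Lemma~\ref{lem:step} holds from every starting point, so we apply it to the stored iterates. As long as $\Phi(z)\le2M(1+H)$, all quantities in an iteration have magnitude $n^{O(1)}$. Moreover, $\Phi$ and $\nabla\Phi$ are $n^{O(1)}$-Lipschitz on the set $Z$ around $z$, by \eqref{eq:grad}, Lemma~\ref{lem:hess} and $\nu\ge\mathbf 1$. So for any constant $a$, with $O(\log n)$ bits both the update of $z$ and the inequality of Lemma~\ref{lem:step} hold up to an error of $n^{-a}$. These errors only add up over the $6H$ iterations. For large $a$, induction gives $\Phi(z)\le M(1+H)+1$ throughout, and \eqref{eq:out} holds up to an arbitrarily small inverse polynomial.

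Running with $\delta/2$ leaves slack for this error and for rounding $f$ and $\phi$, since $w\ge1$ and $\OPT(d)\ge1$. We round $f$ before forming $d-Bf$, so the final flow routes $d$ exactly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the distance structures by Theorem~\ref{thm:covers}. Lemma~\ref{lem:R} gives an $\tO(1)$-approximator with $\tO(n)$ rows and a router. Proposition~\ref{prop:ts} then yields a $(1+\eps)$-approximate pair after $\tO(1/\eps)$ iterations and one call to the router. By Claim~\ref{claim:impl}, this is a deterministic algorithm with $\tO(1/\eps)$ Minor-Aggregation rounds. Fact~\ref{fact:ma}(a) turns it into the three stated bounds.
\end{proof}

\end{document}
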